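# Negative moments of characteristic polynomials of GUE matrices: the Schwarz lemma as an alternative to the saddle-point method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fyodorov's large-$N$ formula for the correlation function of negative integer moments of the characteristic polynomial in the Gaussian Unitary Ensemble (GUE). A known determinant identity, which we rederive, reduces the problem to the ratio of two scalar integrals. Convexity shows that this ratio, after a shift, takes its values in a half-plane. The Schwarz lemma then gives its limit with an explicit error. No saddle-point or Riemann–Hilbert analysis is needed, and no asymptotic result is quoted. The proof gives a relative error $O(1/N)$, uniformly up to the real axis. The finite-$N$ integral representations of the moments and their separate asymptotics follow as well.

## 1. Introduction

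Moments of the characteristic polynomial $Z_N(z)=\det(z\mathbf 1_N-\hat H)$ of a random matrix serve as a model for moments of the Riemann zeta function [2, 3]. For negative moments the spectral parameter must be moved off the real axis, and one asks how they diverge as it returns. Gonek [4] conjectured the answer for the zeta function, and Fyodorov [1] found its counterpart for the GUE.

Let $\hat H$ be an $N\times N$ Hermitian matrix with density proportional to $\exp(-\frac N2\mathrm{Tr}\,\hat H^2)$. For a fixed integer $n\ge1$ and $\mathrm{Im}\,\mu_1,\mathrm{Im}\,\mu_2>0$, the moments of the first and second type are

$$
\mathcal K^{(1)}_{N,n}(z)=\big\langle Z_N(z)^{-n}\big\rangle,\qquad
\mathcal K^{(2)}_{N,n}(\mu_1,\mu_2)=\big\langle [Z_N(\mu_1)Z_N(\mu_2^*)]^{-n}\big\rangle, \tag{1}
$$

where $z\notin\mathbb R$ and the star denotes complex conjugation. Suppose that $\mu=\frac12\mathrm{Re}(\mu_1+\mu_2)$ is fixed in $(-2,2)$ and that $\mu_1-\mu_2^*=O(1/N)$. The main result of [1], Eq.(4) there, is

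$$
\frac{\mathcal K^{(2)}_{N,n}(\mu_1,\mu_2)}{\mathcal K^{(1)}_{N,n}(\mu_1)\,\mathcal K^{(1)}_{N,n}(\mu_2^*)}
\sim\left[\frac{2\pi\rho(\mu)}{-i(\mu_1-\mu_2^*)}\right]^{n^2},
\qquad \rho(z)=\frac{\sqrt{4-z^2}}{2\pi}. \tag{2}
$$

Here $\sim$ means that the quotient of the two sides tends to $1$ as $N\to\infty$.

The derivation in [1] starts from a matrix integral of Ingham–Siegel type. It then integrates over the non-compact space $U(n,n)/(U(n)\times U(n))$ with the Harish-Chandra–Itzykson–Zuber formula. It ends with a $2n$-dimensional saddle-point calculation and a Selberg integral. This method was extended in [5].

The algebraic half of the problem has since become much easier. Fyodorov and Strahov [6] expressed such averages as determinants of Cauchy transforms of orthogonal polynomials, and Baik, Deift and Strahov [7] shortened the proof. The remaining difficulty is the large-$N$ behaviour of those transforms next to the spectrum. Strahov and Fyodorov [8] obtained it, for general potentials, by Riemann–Hilbert steepest descent. Borodin and Strahov [9] treated the centre of the Gaussian spectrum using uniform asymptotics of Hermite polynomials. For the GUE, the shortest route available from the literature appears to be the determinant formula combined with complex asymptotics of parabolic cylinder functions [10]. Those asymptotics in turn rest on steepest descent or on WKB error analysis.

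Our purpose is to remove this analytic input. We replace it by the inequality Eq.(11), whose proof uses only the convexity of a function of one real variable and the Schwarz lemma. The outcome is somewhat stronger than Eq.(2). Let $S$ be the strip $|\mathrm{Re}\,z|<2$, and define $\rho$ on $S$ by the principal square root.

**Theorem.** *Fix $n\ge1$ and a compact set $C\subset S$. As $N\to\infty$,*

$$
\frac{\mathcal K^{(2)}_{N,n}(\mu_1,\mu_2)}{\mathcal K^{(1)}_{N,n}(\mu_1)\,\mathcal K^{(1)}_{N,n}(\mu_2^*)}
=\left[\frac12+\frac{\pi\rho(\mu_1)+\pi\rho(\mu_2^*)}{-i(\mu_1-\mu_2^*)}\right]^{n^2}\big(1+O(N^{-1})\big), \tag{3}
$$

*uniformly over all $\mu_1,\mu_2\in C$ with positive imaginary parts.*

Both $\mu_1$ and $\mu_2^*$ lie within $|\mu_1-\mu_2^*|$ of $\mu$. Hence Eq.(3) implies Eq.(2), with relative error $O(N^{-1}+|\mu_1-\mu_2^*|)$.

Several ingredients are borrowed. The determinant identity Eq.(6) is the Gaussian case of the formula of [6, 7]; see also [11, §2.3]. We prove it with the Cauchy–Vandermonde determinant, a device used for such averages in [12, 13]. The convexity argument is a differential form of Hille's method for finding zero-free regions [14]. Riccati equations have been used to exclude zeros of parabolic cylinder functions [15] and to bound their ratios at real argument [16]. What we have not found in earlier work is the use of the Schwarz lemma to turn the sign given by convexity into the asymptotic estimate, and the resulting proof of Eq.(2).

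Section 2 derives the determinant identity, Section 3 proves the scalar inequality, and Section 4 combines them to prove the theorem. Section 5 comments on the method. The appendices, which the theorem does not need, recover the integral representations and the separate asymptotics of the two moments given in [1].

## 2. Negative moments at finite $N$

Write

$$
w(x)=\sqrt{\frac N{2\pi}}\,e^{-Nx^2/2},\qquad
\Delta(z_1,\dots,z_m)=\prod_{j<k}(z_j-z_k)=\det\big[z_j^{m-l}\big]_{j,l=1}^m .
$$

The only fact about random matrices that we use is that the eigenvalues of $\hat H$ have joint density proportional to $\Delta(x)^2\prod_{b=1}^N w(x_b)$ [17]. We also use Andréief's identity

$$
\int_{\mathbb R^N}\det[\phi_a(x_b)]\,\det[\psi_a(x_b)]\,d^Nx
=N!\,\det\Big[\int_{\mathbb R}\phi_a\psi_l\,dx\Big]_{a,l=1}^N . \tag{4}
$$

It holds whenever all the products $\phi_a\psi_l$ are integrable, as one sees by expanding the two determinants.

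For non-real arguments define

$$
\mathcal K(z_1,\dots,z_m)=\Big\langle\prod_{j=1}^m Z_N(z_j)^{-1}\Big\rangle,\qquad
f_k(z)=\int_{\mathbb R}\frac{w(x)\,dx}{(z-x)^k}\quad(k\ge0). \tag{5}
$$

These functions are holomorphic. We show that for $1\le m\le N$

$$
\Delta(z)\,\mathcal K(z_1,\dots,z_m)=\det\big[f_{N-m+l}(z_j)\big]_{j,l=1}^m . \tag{6}
$$

We may assume that the $z_j$ are distinct. In this section $\propto$ denotes equality up to a nonzero factor depending only on $N$ and $m$. Let $\phi_1,\dots,\phi_N$ be the functions

$$
1,\ x,\ \dots,\ x^{N-m-1},\ \frac1{z_1-x},\ \dots,\ \frac1{z_m-x}.
$$

The product $\det[\phi_a(x_b)]\prod_{j,b}(z_j-x_b)$ is a polynomial, antisymmetric in the $x_b$ and in the $z_j$. It is nonzero because the $\phi_a$ are linearly independent. It is homogeneous of degree $\binom{N-m}2-m+Nm=\binom N2+\binom m2$, which is the degree of $\Delta(x)\Delta(z)$. This proves the first of the relations

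$$
\frac{\Delta(z)\Delta(x)}{\prod_{j,b}(z_j-x_b)}\propto\det[\phi_a(x_b)],\qquad
\Delta(x)\prod_b w(x_b)\propto\det\big[w^{(a-1)}(x_b)\big]. \tag{7}
$$

The second holds because $w^{(a-1)}/w$ is a polynomial of degree exactly $a-1$. Multiply the two relations, apply Eq.(4) and integrate by parts:

$$
\Delta(z)\,\mathcal K\propto\det\Big[\int\phi_a\,w^{(l-1)}dx\Big]_{a,l=1}^N
\propto\det\Big[\int\phi_a^{(l-1)}\,w\,dx\Big]_{a,l=1}^N . \tag{8}
$$

In a row $a\le N-m$ of the last matrix, the diagonal entry is $(a-1)!$ and all entries to its right vanish. The determinant therefore reduces to the lower right $m\times m$ block, whose $(j,l)$ entry is $(N-m+l-1)!\,f_{N-m+l}(z_j)$. This proves Eq.(6) up to a constant.

To find the constant, replace each $z_j$ by $tz_j$ and let $t\to+\infty$. Since $|tz/(tz-x)|\le|z|/|\mathrm{Im}\,z|$ for real $x$, dominated convergence shows that both sides of Eq.(6) are asymptotic to $\Delta(tz)\prod_j(tz_j)^{-N}$. The constant is therefore $1$.

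## 3. The ratio of two consecutive integrals

Let $\mathrm{Im}\,z>0$ and $k\ge1$. Inserting $(z-x)^{-k}=\frac{(-iN)^k}{(k-1)!}\int_0^\infty q^{k-1}e^{iNq(z-x)}dq$ into Eq.(5) gives

$$
f_k(z)=\frac{(-iN)^k}{(k-1)!}\int_0^\infty q^{k-1}e^{N(izq-q^2/2)}\,dq . \tag{9}
$$

The right side is an entire function, nonzero at $z=0$. We call it $f_k^+$ and put $f_0^+=1$. In the lower half-plane $f_k$ agrees with the entire function $f_k^-(z)=f_k^+(z^*)^*$.

From Eq.(5) we have

$$
f_{k-1}'=-(k-1)f_k,\qquad f_k'=\int\frac{w'(x)\,dx}{(z-x)^k}=N(f_{k-1}-zf_k), \tag{10}
$$

and hence $f_k''+Nzf_k'+Nkf_k=0$. By analytic continuation, the functions $f_k^+$ satisfy these differential relations in the whole plane.

Put $b=\sqrt{(4k-2)/N}$. We claim that in the strip $|\mathrm{Re}\,z|<b$ the function $f_k^+$ has no zeros and

$$
\boxed{\ \left|\frac{f^+_{k-1}(z)}{f^+_k(z)}-\frac{z+i\sqrt{b^2-z^2}}2\right|\le\frac2{N\,(b-|\mathrm{Re}\,z|)}\ } \tag{11}
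$$

To prove this, set $u=e^{Nz^2/4}f_k^+$. The differential equation becomes

$$
u''=-N^2\sigma^2u,\qquad \sigma=\tfrac12\sqrt{b^2-z^2}. \tag{12}
$$

For $z=x+iy$ with $|x|<b$ we have $\mathrm{Re}\,\sigma^2=\frac14(b^2-x^2+y^2)>0$. We take the principal root, so that $\mathrm{Re}\,\sigma>0$ too.

Fix such an $x$ and consider $h(y)=|u(x+iy)|^2$ for $y\in\mathbb R$. By Eq.(12),

$$
h'=2\,\mathrm{Re}(iu'u^*),\qquad h''=2|u'|^2+2N^2(\mathrm{Re}\,\sigma^2)\,|u|^2>0 . \tag{13}
$$

The inequality is strict because a nonzero solution of Eq.(12) cannot vanish together with its derivative. For $y>0$, Eq.(5) gives $|u|\le y^{-k}e^{N(x^2-y^2)/4}$, so $h\to0$ as $y\to+\infty$. A strictly convex function with this limit has $h'<0$ everywhere.

It follows from the formula for $h'$ that $u$ has no zeros in the strip, and that the holomorphic function $s=-iu'/(Nu)$ has positive real part there. In terms of $s$, Eqs.(10) and (12) read

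$$
\frac{f^+_{k-1}}{f^+_k}=\frac z2+is,\qquad s^2-\sigma^2=\frac{is'}N . \tag{14}
$$

Now fix $z$ in the strip and put $d=b-|\mathrm{Re}\,z|$. Since $\mathrm{Re}\,s>0$, the map

$$
\zeta\mapsto\frac{s(\zeta)-s(z)}{s(\zeta)+s(z)^*}
$$

sends the disc $|\zeta-z|<d$ into the unit disc and its centre to $0$. The Schwarz lemma gives $|s'(z)|\le2\,\mathrm{Re}\,s(z)/d$. Also $|s+\sigma|\ge\mathrm{Re}(s+\sigma)\ge\mathrm{Re}\,s$. Therefore

$$
|s-\sigma|=\frac{|s'|}{N\,|s+\sigma|}\le\frac2{Nd}, \tag{15}
$$

which is Eq.(11).

## 4. Correlation functions at large $N$

For $z\in S$ the equation $\lambda+1/\lambda=z$ has the two distinct roots

$$
\lambda_\pm(z)=\frac z2\pm i\pi\rho(z). \tag{16}
$$

Since $\lambda$ determines $z$, the open sets $\lambda_+(S)$ and $\lambda_-(S)$ are disjoint. On their union $\Omega$ define holomorphic functions $F_k$ by $F_k(\lambda_\pm(z))=f_k^\pm(z)$.

If $N-k$ is fixed, then $b=2+O(N^{-1})$. So Eq.(11) and its complex conjugate show that, on any compact subset of $\Omega$ and for large $N$, the function $F_k$ has no zeros and $F_{k-1}/F_k=\lambda+O(N^{-1})$. Multiplying consecutive ratios gives $F_{N-l}/F_N=\lambda^l+O(N^{-1})$ for fixed $l\ge0$. Hence, for fixed $m$,

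$$
D_N(\lambda_1,\dots,\lambda_m):=\det\left[\frac{F_{N-m+l}(\lambda_j)}{F_N(\lambda_j)}\right]_{j,l=1}^m=\Delta(\lambda)+O(N^{-1}) \tag{17}
$$

uniformly on compact subsets of $\Omega^m$.

We need to divide by $\Delta(\lambda)$, also where it vanishes. Given a point of $\Omega^m$, choose closed discs $B_1,\dots,B_m\subset\Omega$ centred at its coordinates, with pairwise disjoint boundary circles. Small distinct radii achieve this. For large $N$ the function $D_N$ is holomorphic near $B_1\times\dots\times B_m$ and vanishes whenever two arguments coincide. Thus $D_N/\Delta$ is holomorphic there too.

On $\partial B_1\times\dots\times\partial B_m$ the modulus of $\Delta$ is bounded below, so Eq.(17) gives

$$
\frac{D_N(\lambda)}{\Delta(\lambda)}-1=O(N^{-1}). \tag{18}
$$

The maximum principle, applied in each variable in turn, extends this bound to $B_1\times\dots\times B_m$. By a finite covering, Eq.(18) holds uniformly on compact subsets of $\Omega^m$.

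Now let $z_1,\dots,z_m$ be non-real points in a compact subset of $S$. Put $\lambda_j=\lambda_\pm(z_j)$, the sign being that of $\mathrm{Im}\,z_j$. Then the $\lambda_j$ stay in a compact subset of $\Omega$, and $F_k(\lambda_j)=f_k(z_j)$. Moreover

$$
z_j-z_k=(\lambda_j-\lambda_k)\Big(1-\frac1{\lambda_j\lambda_k}\Big). \tag{19}
$$

Dividing Eq.(6) by $\Delta(\lambda)\prod_jf_N(z_j)$ therefore yields

$$
\frac{\mathcal K(z_1,\dots,z_m)}{\prod_jf_N(z_j)}\ \prod_{j<k}\Big(1-\frac1{\lambda_j\lambda_k}\Big)=\frac{D_N(\lambda)}{\Delta(\lambda)}=1+O(N^{-1}). \tag{20}
$$

The first equality is obtained for distinct $z_j$ and extends to coinciding ones by continuity. In particular, no factor on the left vanishes for large $N$.

Apply Eq.(20) to $n$ copies of $\mu_1$, to $n$ copies of $\mu_2^*$, and to all $2n$ points together. Divide the third relation by the first two. All the factors $f_N$ cancel, and so do all pairs of points from the same half-plane. There remain $n^2$ mixed pairs. By Eqs.(19) and (16), each contributes to the ratio of moments the factor

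$$
\Big(1-\frac1{\lambda_+(\mu_1)\lambda_-(\mu_2^*)}\Big)^{-1}
=\frac{\lambda_+(\mu_1)-\lambda_-(\mu_2^*)}{\mu_1-\mu_2^*}
=\frac12+\frac{\pi\rho(\mu_1)+\pi\rho(\mu_2^*)}{-i(\mu_1-\mu_2^*)} . \tag{21}
$$

This proves Eq.(3), and with it Eq.(2). $\square$

## 5. Conclusions and perspectives

The proof is short because it never computes the size of a moment. All exponential factors sit in $f_N$, which cancels, and only the ratio $f_{k-1}/f_k$ has to be estimated. Convexity does the work that the choice of a saddle point does in [1]: it selects one root of a quadratic equation. The exponent $n^2$ counts the pairs of points on opposite sides of the spectrum.

For fixed points off the real axis, Eq.(20) is the expression one expects from the Gaussian fluctuations of linear statistics [18]. The argument shows that it stays valid at arbitrarily small distance from the bulk, for any fixed number of points on either side.

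We have not addressed the replica and chiral applications discussed in [1]. Also, Section 3 relies on the differential equation for the Gaussian weight, so it does not replace the universality theorem of [8]. It would be interesting to know for which other weights a similar sign argument exists.

## Appendices

### A. The integral representations

We derive Eqs.(17) and (31) of [1] from Eq.(6). Put $t_j=\pm iNq_j$, the sign being that of $\mathrm{Im}\,z_j$. Insert Eq.(9), or its complex conjugate, into each row of Eq.(6). The powers of the $t_j$ form a Vandermonde determinant, and we get

$$
\Delta(z)\,\mathcal K(z_1,\dots,z_m)=\frac1{\prod_{k=N-m}^{N-1}k!}\int_{(0,\infty)^m}\Delta(t)\prod_{j=1}^m(-t_j)^{N-m+1}e^{z_jt_j-Nq_j^2/2}\,\frac{dq_j}{q_j}. \tag{22}
$$

To merge $z_1,\dots,z_n$, apply the operator $\Delta(\partial_{z_1},\dots,\partial_{z_n})$ and then set these variables equal. On the right this inserts $\Delta(t_1,\dots,t_n)$. On the left a term survives only if all derivatives fall on $\Delta(z_1,\dots,z_n)$. That polynomial has $n!$ monomials, each contributing $\prod_{j<n}j!$, so it is replaced by $\prod_{j=1}^nj!$.

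For $m=n\le N$ this gives

$$
\mathcal K^{(1)}_{N,n}(\mu_1)=\frac{(-iN)^{Nn}}{\prod_{k=N-n}^{N-1}k!\,\prod_{j=1}^nj!}\int_{(0,\infty)^n}\Delta(q)^2\prod_{j=1}^nq_j^{N-n}e^{N(i\mu_1q_j-q_j^2/2)}\,dq_j . \tag{23}
$$

For $m=2n\le N$, merge the first $n$ points at $\mu_1$ and the last $n$ at $\mu_2^*$, and write $p_j=q_{n+j}$. The mixed pairs contribute $(\mu_1-\mu_2^*)^{n^2}$ to $\Delta(z)$ and $(iN)^{n^2}\prod_{j,k}(q_j+p_k)$ to $\Delta(t)$. Hence

$$
\begin{aligned}
\mathcal K^{(2)}_{N,n}(\mu_1,\mu_2)={}&\frac{N^{2Nn-n^2}\,[-i(\mu_1-\mu_2^*)]^{-n^2}}{\prod_{k=N-2n}^{N-1}k!\,\big(\prod_{j=1}^nj!\big)^2}\int_{(0,\infty)^{2n}}\Delta(q)^2\Delta(p)^2\prod_{j,k=1}^n(q_j+p_k)\\
&\times\prod_{j=1}^n(q_jp_j)^{N-2n}\,e^{N(i\mu_1q_j-i\mu_2^*p_j-q_j^2/2-p_j^2/2)}\,dq_j\,dp_j .
\end{aligned} \tag{24}
$$

### B. Asymptotics of the separate moments

In view of Eq.(20) it suffices to find the asymptotics of $f_N^+$. All estimates below are uniform on compact subsets of $S$. Write $r=f^+_{N-1}/f^+_N$ and $\lambda=\lambda_+(z)$, so that $\lambda'=(1-\lambda^{-2})^{-1}$. By Eq.(10),

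$$
\frac{(f_N^+)'}{f_N^+}=N(r-z),\qquad N(r-\lambda)(r-\lambda^{-1})=1-r' .
$$

Eq.(11) gives $r=\lambda+O(N^{-1})$, and Cauchy's estimate then gives $r'=\lambda'+O(N^{-1})$. Since $\lambda-\lambda^{-1}=2\pi i\rho\neq0$, it follows that

$$
\frac{(f_N^+)'}{f_N^+}=-\frac N\lambda+\frac{1-\lambda'}{\lambda-\lambda^{-1}}+O(N^{-1})=\frac{g'}g+O(N^{-1}),
\qquad g=\frac{\lambda^{-N}e^{-N/(2\lambda^2)}}{(1-\lambda^{-2})^{1/2}} .
$$

The square root is the holomorphic branch on $S$ equal to $\sqrt2$ at $z=0$, where $\lambda=i$. At that point Eq.(9) and Stirling's formula give

$$
f_N^+(0)=\frac{(-iN)^N}{2\,(N-1)!}\Big(\frac2N\Big)^{N/2}\Gamma\Big(\frac N2\Big)=\frac{(-i)^Ne^{N/2}}{\sqrt2}\big(1+O(N^{-1})\big)=g(0)\big(1+O(N^{-1})\big).
$$

Integrating along the segment from $0$ to $z$, we obtain $f_N^+=g\,(1+O(N^{-1}))$. Then Eq.(20) gives

$$
\mathcal K^{(1)}_{N,n}(\mu_1)=\frac{\lambda^{-nN}e^{-nN/(2\lambda^2)}}{(1-\lambda^{-2})^{n^2/2}}\big(1+O(N^{-1})\big),\qquad\lambda=\lambda_+(\mu_1). \tag{25}
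$$

This corresponds to Eq.(25) of [1], whose saddle point is $q^+=i/\lambda_+(\mu)$. The power of $q^+$ printed there as $Nn+n^2/2$ should read $Nn-n^2/2$. The difference is a phase that cancels in Eq.(2).

Finally, take $\mathrm{Im}\,\mu_1=\mathrm{Im}\,\mu_2$ and $\mu_1-\mu_2^*=O(1/N)$, as in [1]. Expanding Eq.(25) and its complex conjugate about $\mu$ and using Eq.(3), we find

$$
\mathcal K^{(2)}_{N,n}(\mu_1,\mu_2)=\frac{\exp\big\{nN\big[1-\frac{\mu^2}2+i\pi\rho(\mu)(\mu_1-\mu_2^*)\big]\big\}}{[-i(\mu_1-\mu_2^*)]^{n^2}}\big(1+O(N^{-1})\big). \tag{26}
$$

This is Eq.(40) of [1] with the factorials evaluated by Stirling's formula.
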